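\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}\allowdisplaybreaks
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\ii{{\rm i}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cM{\mathcal{M}}
\def\A{\mathscr{A}}
\def\pf{\noindent{\bf Proof.} }
\def\eop{\hfill$\Box$\medskip}

\begin{document}

\title{\bf\Large The sharp range of modulation spaces for non-elliptic derivative Schr\"odinger equations of every power}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\footnotesize {\bf Abstract.} We determine the modulation spaces $M^s_{p,q}(\R^n)$, $1\le p\le\infty$, $1\le q<\infty$, in which
$\ii u_t-\Delta_\pm u=\vec\lambda\cdot\nabla(|u|^{2\kappa}u)$ is globally well posed for small data, with smooth dependence uniformly in time. For every $n\ge2$, every $\kappa\in\mathbb N$ and every signature, this happens if and only if $p\le2$, $s\ge1/2\kappa$, $s>(n-1)/q'$ and $s\ge n/q'-1/2\kappa$, the last inequality being strict when $q>2\kappa$. The solutions scatter. If one of the conditions on $s$ fails and ${\rm Re}\,\vec\lambda\ne0$, there is norm inflation. For a general analytic nonlinearity of order $m+1\ge3$ we prove small data global well-posedness in $M^{1+1/m}_{p,1}$, $1\le p\le2$, in all dimensions $n\ge2$.}

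\section{Introduction}

We study the derivative nonlinear Schr\"odinger equation on $\R^n$, $n\ge2$,
\begin{align}
\ii u_t-\Delta_\pm u=F(u,\bar u,\nabla u,\nabla\bar u),\quad u(0)=u_0. \label{dnls}
\end{align}
Here $\Delta_\pm=\sum_j\varepsilon_j\partial_{x_j}^2$ with arbitrary signs $\varepsilon_j=\pm1$, and
\begin{align}
F(z)=\sum_{|\alpha|\ge m+1}c_\alpha z^\alpha,\quad |c_\alpha|\le C^{|\alpha|},\quad m\ge2. \label{F}
\end{align}
Our main concern is the case
\begin{align}
\ii u_t-\Delta_\pm u=\vec\lambda\cdot\nabla(|u|^{2\kappa}u)+\mu|u|^{2\nu}u,\quad u(0)=u_0, \label{main}
\end{align}
with $\vec\lambda\in\mathbb C^n$, $\mu\in\mathbb C$ and $\kappa,\nu\in\mathbb N$. For this equation we put $m=2\kappa$.

The local theory of \eqref{dnls} for smooth data goes back to Kenig, Ponce and Vega \cite{KPV93,KPV98}. Wang, Han and Huang \cite{WHH} constructed global solutions with small data in $M^s_{2,1}$, and Wang \cite{W} found the optimal $s$. He proved that \eqref{main} is globally well posed for small data in $M^{1/2\kappa}_{2,1}$ when $(n,\kappa)\ne(2,1)$, and that the solution map is not $C^{2\kappa+1}$ for $s<1/2\kappa$. He also treated \eqref{dnls} in $M^{1+1/m}_{2,1}$ for $n\ge3$. In the 2D cubic case his theorem requires smallness in $M^2_{1,1}$, and it loses half a derivative in the scale $M^s_{1,1}$.

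In the Besov and Sobolev scales, Wang and Wang \cite{WW} solved \eqref{main} with $\mu=0$ for small data in $\dot B^{n/2-1/2\kappa}_{2,1}$, again for $(n,\kappa)\neq(2,1)$. The quasilinear theory of Ifrim and Tataru \cite{IT2} and of Ifrim, Pineau and Tataru \cite{IPT} includes the 2D cubic case, at regularity above $H^{3/2}$. Bejenaru \cite{Be} recently built a resolution space that carries the bilinear $L^2$ estimate without loss, and applied it to elliptic equations with null structure. On the line, Guo, Ren and Wang \cite{GRW} proved local well-posedness of the cubic derivative NLS in spaces $M^{1/2}_{2,q}$ with $q>2$.

The sharp result of \cite{W} concerns the single pair $(p,q)=(2,1)$. In this paper we settle the problem for all $p$ and all $q<\infty$, for every power and every signature, including all boundary cases.

\subsection{Notation}

We write $a\wedge b=\min(a,b)$, $a\vee b=\max(a,b)$, and $p'$ for the dual exponent. Let $\sigma_0$ be smooth and supported in $[-1,1]^n$, with $\sum_{k\in\Z^n}\sigma_0(\cdot-k)=1$. With $D=-\ii\nabla$, put $\Box_k=\sigma_0(D-k)$ and
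$$\|f\|_{M^s_{p,q}}=\big\|\langle k\rangle^s\|\Box_kf\|_p\big\|_{\ell^q_k}.$$
These spaces increase with $p$. The spaces $M^0_{p,q}$ are invariant under translations, rotations and conjugation, and under multiplication by characters or by smooth functions with all derivatives bounded. They dualize and interpolate like $\ell^q(L^p)$; see \cite{Gr}. We denote by $P_K$, $K=1,2,4,\dots$, the inhomogeneous Littlewood--Paley projections. Put
$$Q(\xi)=\sum_j\varepsilon_j\xi_j^2,\quad S(t)=e^{\ii tQ(D)},\quad \cL=\partial_t-\ii Q(D),\quad \A G(t)=\int_0^tS(t-t')G(t')dt'.$$
Then \eqref{dnls} reads $u=S(t)u_0-\ii\A F$. The symbol of $\cL$ is $\ii\varrho$, where $\varrho=\tau-Q(\xi)$. The velocity at frequency $k$ is $v_k=-\nabla Q(k)$, so that $|v_k-v_l|=2|k-l|$. The Galilean boost $u\mapsto e^{\ii(kx+tQ(k))}u(t,x-tv_k)$ commutes with $\cL$.

A function has {\it frequency $k$} if its spatial Fourier support lies in $k+[-1,1]^n$. On a frequency cube of bounded size the kernel of $S(t)$ is $O(\langle t\rangle^{-n/2})$. For functions with Fourier support in such a cube we therefore have the Strichartz estimate (cf.\ \cite{WHH,W})
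\begin{align}
\|u\|_{L^\infty_tL^2_x\cap L^r_{t,x}}\lesssim\|u(t_0)\|_2+\|\cL u\|_{L^{r'}_{t,x}},\quad 4\le r<\infty. \label{str}
\end{align}

\subsection{Main results}

Throughout, $1\le q<\infty$. Define
$$s_*=s_*(m,q)=\frac{n-1}{q'}\vee\Big(\frac n{q'}-\frac1m\Big).$$
We call $(s,q)$ {\it admissible} if one of the following holds:
\begin{align}
& s\ge1/m\quad\text{and}\quad s>s_*; \label{sub}\\
& s=n/q'-1/m\quad\text{and}\quad m'<q\le m. \label{crit}
\end{align}
The pairs \eqref{crit} lie on the scaling-critical line. They occur only if $m>2$.

\begin{thm}\label{th1}
Let $n\ge2$, $m=2\kappa\ge2$, $\mu=0$, and let $(s,q)$ be admissible. There is $\delta>0$ such that the following holds whenever $\|u_0\|_{M^s_{2,q}}\le\delta$.
\begin{itemize}
\item[\rm(a)] Equation \eqref{main} has a solution $u\in C_b(\R,M^s_{2,q})$. It is unique in a small ball of the space $Z$ defined in Section \ref{s4} for \eqref{sub} and in Section \ref{s5} for \eqref{crit}. The map $u_0\mapsto u$ is real analytic, and $S(-t)u(t)$ converges in $M^s_{2,q}$ as $t\to\pm\infty$.
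\item[\rm(b)] If also $u_0\in M^s_{p,q}$ with $1\le p<2$, then $u\in C(\R,M^s_{p,q})$. In the case \eqref{crit} we assume here that $p\ge m'$.
\end{itemize}
The same is true for any $\mu$ and $\nu$ if \eqref{sub} holds and $s>s_*(2\nu,q)$.
\end{thm}

\begin{thm}\label{th2}
Let $n\ge2$, $m=2\kappa$, $\mu=0$, $\vec\lambda\ne0$ and $1\le p\le\infty$.
\begin{itemize}
\item[\rm(a)] Suppose that $(s,q)$ is not admissible, or that $p>m$. Then for no $T>0$ is the solution map of \eqref{main} of class $C^{m+1}$ near $0$ from $M^s_{p,q}$ to $C([0,T],M^s_{\infty,q})$. If moreover ${\rm Re}\,\vec\lambda\ne0$, then for every $\epsilon>0$ there is a solution $u\in C([0,t],H^\infty)$ with $t\le\epsilon$, $u_0\in\mathscr S$ and
$$\|u_0\|_{M^s_{p,q}}\le\epsilon,\qquad\|u(t)\|_{M^s_{\infty,q}}\ge1/\epsilon.$$
\item[\rm(b)] Suppose that $(s,q)$ is admissible and $p>2$. Then there are global solutions $u_j$ with $\|u_j(0)\|_{M^s_{p,q}}\to0$ and $\inf_j\sup_{t>0}\|u_j(t)\|_{M^s_{\infty,q}}>0$.
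\end{itemize}
\end{thm}

Together, the two theorems say that {\it the solution map is smooth from a neighborhood of $0$ in $M^s_{p,q}$ to $C_b(\R,M^s_{2\vee p,q})$ if and only if $p\le2$ and $(s,q)$ is admissible}. When ${\rm Re}\,\vec\lambda\ne0$, ``smooth'' may be replaced by ``continuous''.

Since $s_*=0$ for $q=1$, Theorem \ref{th1} gives the well-posedness in \cite[Theorem 1.1]{W} and removes the exception $(n,\kappa)=(2,1)$. At the same regularity $s=1/m$, the exponent $q=1$ can be raised exactly to the range $q'>m(n-1)$. For the general equation we have:

\begin{thm}\label{th3}
Let $n\ge2$ and $m\ge2$. Conclusions {\rm(a)} and {\rm(b)} of Theorem \ref{th1} hold for \eqref{dnls}, with $M^{s+1}_{\cdot,q}$ in place of $M^s_{\cdot,q}$ and with $(u,\nabla u)\in Z$, in each of the following cases:
\begin{itemize}
\item[\rm(i)] $F$ is as in \eqref{F}, $q=1$ and $s\ge1/m$;
\item[\rm(ii)] $F$ is a homogeneous polynomial of degree $m+1$, the equation is invariant under $u\mapsto e^{\ii\theta}u$, and $(s,q)$ is admissible.
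\end{itemize}
\end{thm}

In the 2D cubic case, (i) replaces smallness in $M^2_{1,1}$ by smallness in $M^{3/2}_{2,1}$, and it propagates $M^s_{1,1}$, $s\ge3/2$, without loss.

Three questions are left open. We do not prove Theorem \ref{th1}(b) in the case \eqref{crit} with $p<m'$, although the solution is global and scatters. We do not treat the local theory for $2<p\le m$. For purely imaginary $\vec\lambda$, Theorem \ref{th2}(a) excludes smooth dependence but not continuous dependence.

\subsection{Strategy of the proof}

The argument of \cite{W} combines smoothing and maximal function estimates on each unit cube, and sums the cubes in $\ell^1$. For $q>1$ this summation is too costly, and one has to use that most interactions are not resonant.

In the case \eqref{sub} we classify interactions by the diameter $L$ of the set of frequencies involved. Transversality gains $L^{-1}$ (Section \ref{s2}) and resolves the resonance function up to $O(L)$. A lattice point count (Section \ref{s3}) then gives exactly the exponent $s_*$. The loss in summing over the values of the resonance function is logarithmic in the second largest input frequency only, which is why $s=1/m$ is reached (Section \ref{s4}). The transversality estimate comes from the interaction Morawetz identity of Planchon and Vega \cite{PV}, which Ifrim and Tataru \cite{IT1} used on unit frequency blocks. For $p<2$ we use norms along rays, as in the theory of discrete velocity models \cite{Tar}.

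In the case \eqref{crit} no loss is allowed. There we estimate free waves as pointwise multipliers of modulation spaces on hyperplanes, using a restriction estimate beyond the Stein--Tomas exponent. We write the Duhamel term as a superposition of free waves cut off to half-spaces, an idea from \cite{BIKT} (see also \cite{WW}).

The conditions involving $s_*$ come from Mizohata's condition \cite{Mi}, which asks that $|u_0|^m$ be integrable on lines.

\section{Linear estimates with $\Box_k$-decomposition}\label{s2}

We work in two settings at once. In the {\it global setting}, $I=\R$, $p=2$ and $\beta=0$. In the {\it local setting}, $I=[-1,1]$, $1\le p\le2$ and $0<\beta\le1$. In both we put
$$\|f\|_{\cM^s}=\|f\|_{M^s_{2,q}}+\beta\|f\|_{M^s_{p,q}}.$$
No constant will depend on $\beta$.

Let $\mathcal V_k$ be the set of $u\in C(\R,L^2)$ with spatial Fourier support in $k+[-2,2]^n$ such that $\cL u\in L^1_{\rm loc}L^2$, $\|u\|_{L^\infty L^2}\le1$ and $\|u\,\cL u\|_{L^1_{t,x}}\le1$.

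\begin{lem}\label{mor}
There is $C_0$ such that $\|uw\|_{L^2_{t,x}}\lesssim|k-l|^{-1/2}$ for $u\in\mathcal V_k$, $w\in\mathcal V_l$ and $|k-l|\ge C_0$.
\end{lem}
\pf We may assume that the first coordinates satisfy $|k^1-l^1|\gtrsim|k-l|$. Write $x=(x_1,\bar x)$, $d_u=\int|u|^2d\bar x$ and $j_u={\rm Im}\int\bar u\,\partial_1u\,d\bar x$. Then
$\partial_td_u=2\varepsilon_1\partial_1j_u+2{\rm Re}\int\bar u\,\cL u\,d\bar x$. Differentiating $\iint_{x_1<y_1}d_u(t,x_1)d_w(t,y_1)$, which lies in $[0,1]$, gives
$$\Big|\int_{-T}^T\!\!\int(j_ud_w-d_uj_w)\,dx_1dt\Big|\lesssim1.$$
The function $(\partial_1-\ii k^1)u$ is a convolution of $u$ in $x_1$ with a kernel whose modulus is a fixed $\varphi\in L^1$. Hence $|j_u-k^1d_u|\lesssim d_u+\varphi*d_u$, and similarly for $w$. Let
$$B=\sup_y\int_{-T}^T\!\!\int d_u(t,x_1+y)\,d_w(t,x_1)\,dx_1dt,$$
which is finite by Bernstein's inequality. Applying the above to the translates of $u$ yields $|k^1-l^1|B\lesssim1+B$. So $B\lesssim|k-l|^{-1}$ if $C_0$ is large. Finally, $\sup_{\bar x}|w|^2\lesssim d_w$. \eop

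In the global setting define
\begin{gather*}
\|u\|_{X_k}=\|u\|_{L^\infty L^2\cap L^4_{t,x}}+\sup_{|l-k|\ge C_0}\ \sup_{w\in\mathcal V_l}|k-l|^{1/2}\|uw\|_{L^2_{t,x}},\\
\|G\|_{\cN_k}=\sup_{\|w\|_{X_k}\le1}\|wG\|_{L^1_{t,x}},\qquad
\|u\|_{Y_k}=\|u\|_{Y_k^2}=\|u\|_{L^\infty L^2}+\|\cL u\|_{\cN_k}.
\end{gather*}
In the local setting define, with $t$ ranging over all of $\R$,
\begin{gather*}
\|u\|_{X_k^p}=\|u(t,y+tv_k)\|_{L^p_yL^\infty_t},\qquad\|G\|_{\cN^p_k}=\|G(t,y+tv_k)\|_{L^p_yL^1_t},\\
\|u\|_{Y^p_k}=\|u\|_{\cN^p_k}+\|\cL u\|_{\cN^p_k},
\end{gather*}
and put $\|\cdot\|_{Y_k}=\|\cdot\|_{Y^2_k}+\beta\|\cdot\|_{Y^p_k}$, and likewise for $X_k$ and $\cN_k$. Linear estimates are proved for each exponent separately.

In both settings, $Y_k$ consists of the $u\in C(\R,L^p)$ of frequency $k$ with $\cL u\in L^\infty_tL^p_x$ and finite norm. We shall not need it to be complete. Forcing terms in this section are assumed to lie in $L^\infty_tL^p_x$. All these norms are translation invariant, and those of $X_k$ and $\cN_k$ are monotone in the modulus.

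\begin{prop}\label{lin}
We have $\|u\|_{X_k}\lesssim\|u\|_{Y_k}$ for $u\in Y_k$. If $f$ and $G$ have frequency $k$, then $S(t)f+\A G$ agrees on $I$ with some $u\in Y_k$ such that
$$\|u\|_{Y_k}\lesssim\|f\|_2+\beta\|f\|_p+\|G\|_{\cN_k}.$$
\end{prop}
\pf {\it Global setting.} It suffices to show that $u=S(t)f+\A G$ satisfies $\|u\|_{X_k}\lesssim\|f\|_2+\|G\|_{\cN_k}$. By Fatou's lemma we may assume that $G$ has bounded support in time.

Let $H$ be a test function with Fourier support in $k+[-2,2]^n$ and $\|H\|_{L^{4/3}}\le1$. By \eqref{str}, the functions $z=\int_t^{\pm\infty}S(t-t')H(t')dt'$ are bounded in $L^4$ and lie in a fixed multiple of $\mathcal V_k$. So $\|z\|_{X_k}\lesssim1$ by Lemma \ref{mor}. By duality, $\|u\|_{L^4}\lesssim\|f\|_2+\|G\|_{\cN_k}$.

Next let $B^2=\|f\|_2^2+2\|uG\|_{L^1}<\infty$. The mass identity gives $u\in B\,\mathcal V_k$. Hence $\|u\|_{X_k}$ is finite, and
$$\|u\|_{X_k}\lesssim\|f\|_2+\|G\|_{\cN_k}+(\|u\|_{X_k}\|G\|_{\cN_k})^{1/2}.$$
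This proves the claim.

{\it Local setting.} A boost reduces us to $k=0$. Then $Q(D)$ has an integrable kernel, so $\|\partial_tu\|_{\cN^p_0}\lesssim\|u\|_{Y_0^p}$. This gives the first claim. For bounded $t$ the localized kernel of $S(t)$ is $O(\langle x\rangle^{-2n})$. So we can take $u=\psi(t)(S(t)f+\A(1_IG))$, where $\psi\in C_c^\infty$ equals $1$ on $I$. \eop

Let $a\in C_c^\infty(\R)$, $L\ge1$ and $j\in\R$. On functions of frequency $k$, the multiplier $a(\varrho/L-j)$ is a convolution whose kernel is bounded in $L^1_{t,x}$ by a seminorm of $a$. To see this, boost to $k=0$. The multiplier is thus bounded on $\cN_k$ and $Y_k$. Fix $\eta\in C^\infty_c(-1,1)$ with $\sum_{j\in\Z}\eta(\cdot-j)=1$.

\begin{lem}\label{mod}
{\rm(a)} Let $G$ have frequency $k$, $j\in\Z$ and $-j\notin{\rm supp}\,a$. Then
$$\frac{a(\varrho/L-j)}{\ii\varrho}\,G=e^{\ii jLt}w,\qquad\|w\|_{Y_k}\lesssim_a\langle j\rangle^{-1}\|G\|_{\cN_k}.$$
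{\rm(b)} Let $u\in Y_k$, $\Lambda\ge L$, $u^{\rm lo}=\eta(\varrho/\Lambda)u$ and $u^{\rm hi}=u-u^{\rm lo}$. Then
$$u^{\rm lo}=\sum_{|j|\le1+\Lambda/L}e^{\ii jLt}u^{(j)},\qquad\|u^{(j)}\|_{Y_k}\lesssim\langle j\rangle^{-1}\|u\|_{Y_k},$$
where $|\varrho|\le L$ on the Fourier support of $u^{(j)}$. Moreover, $\|u^{\rm hi}\|_{L^p_{t,x}}\lesssim\Lambda^{-1/p}\|u\|_{Y^p_k}$.
\end{lem}
\pf (a) Put $G'=e^{-\ii jLt}G$ and $b(\varrho)=a(\varrho/L)\varrho/(\varrho+jL)$. The kernel of $b$ has norm $O(\langle j\rangle^{-1})$, and $\cL w=b(\varrho)G'$. In the global setting, $w=b(\varrho)\A G'$ and Proposition \ref{lin} applies. In the local setting, the formula $w=-\ii a(\varrho/L)(\varrho+jL)^{-1}G'$ bounds $\|w\|_{\cN_k}$.

(b) Take $u^{(j)}=e^{-\ii jLt}\eta(\varrho/L-j)u^{\rm lo}$. For $j\ne0$ apply (a) to $G=\cL u^{\rm lo}$.

It remains to estimate $u^{\rm hi}$. In the local setting, a dyadic decomposition in $\varrho$ gives $\|u^{\rm hi}\|_{\cN^p_k}\lesssim\Lambda^{-1}\|u\|_{Y^p_k}$. We combine this with the $X_k^p$ bound by H\"older's inequality.

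In the global setting, let $g\in L^2_{t,x}$ have frequency $k$ and $|\varrho|\lesssim\Lambda'$ on its Fourier support. Then $g=\int_{|\omega|\lesssim\Lambda'}e^{\ii\omega t}S(t)g_\omega\,d\omega$ with $\int\|g_\omega\|_2^2\,d\omega\sim\|g\|_{L^2}^2$. Hence $\|g\|_{X_k}\lesssim\Lambda'^{1/2}\|g\|_{L^2}$. By duality, the part of $\cL u$ with $|\varrho|\sim\Lambda'$ has $L^2$ norm $O(\Lambda'^{1/2}\|u\|_{Y_k})$. Divide by $\varrho$ and sum over dyadic $\Lambda'\gtrsim\Lambda$. \eop

\begin{prop}\label{block}
Let $d\ge2$, $k_0\in\Z^n$ and $u_j\in Y_{k_j}$ for $1\le j\le d+1$. For distinct $a,b,c\in\{1,\dots,d+1\}$,
\begin{align}
\Big\|\prod_ju_j\Big\|_{\cN_{k_0}}\le C^d\langle k_a-k_c\rangle^{-1/2}\big(\langle k_b-k_0\rangle\wedge\langle k_b-k_c\rangle\big)^{-1/2}\prod_j\|u_j\|_{Y_{k_j}}. \label{blk}
\end{align}
If the three brackets are $\gtrsim L$ and one factor $u_i$ on the left is replaced by $u_i^{\rm hi}$, then the left side is $\lesssim_d(L\Lambda)^{-1/2}\prod_j\|u_j\|_{Y_{k_j}}$.
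\end{prop}
\pf We put all factors other than $u_a,u_b,u_c$ in $L^\infty_{t,x}$. In the global setting we test against $w\in X_{k_0}$ and use
$$\|wu_au_bu_c\|_{L^1}\le\|u_au_c\|_{L^2}\|wu_b\|_{L^2}.$$
By Proposition \ref{lin}, $u_j\in C\|u_j\|_{Y_{k_j}}\mathcal V_{k_j}$. So \eqref{blk} follows from the definition of $X_k$, with the $L^4$ norm used for frequencies at distance less than $C_0$.

In the local setting it suffices to bound the $\cN^p_{k_0}$ norm, for any $p\le2$, when $u_c$ is normalized in $Y^p_{k_c}$ and the other factors in $Y^2_{k_j}$. We first show that
\begin{align}
\sup_y\int|u(t,y+tv_l)|^2dt\lesssim\langle k-l\rangle^{-1}\|u\|_{Y^2_k}^2. \label{ray}
\end{align}
For $l=k$ this follows from $\|u\|_{L^2_tL^\infty_x}\lesssim\|u\|_{L^2_{t,x}}\lesssim\|u\|_{Y_k^2}$. For $l\ne k$, put $h(y)=\sup_t|u(t,y+tv_k)|$. Frequency localization gives $h^2\lesssim\langle\cdot\rangle^{-2n}*h^2$, and we integrate this along the line $y+t(v_l-v_k)$.

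Now test against $w=w_0(x-tv_{k_0})\ge0$, with $\|w_0\|_{p'}=1$:
$$\int w|u_au_bu_c|\le\Big(\int|u_c|^p|u_a|^2\Big)^{1/2}\Big(\int w^2|u_c|^{2-p}|u_b|^2\Big)^{1/2}.$$
By Young's inequality, $w^2|u_c|^{2-p}\le w^{p'}+|u_c|^p$, where the first term is absent if $p=1$. Also $|u_c|^p$ is bounded by an integrable function of $x-tv_{k_c}$. So \eqref{blk} follows from \eqref{ray}.

For the last assertion, replace $a$ by $i$ if $i\notin\{a,b,c\}$. In either setting we have a product of two square roots. By Lemma \ref{mod}(b) and Bernstein's inequality, the first is $O(\Lambda^{-1/2})$ if $i\in\{a,c\}$, and the second is $O(\Lambda^{-1/2})$ if $i=b$. The other one is $O(L^{-1/2})$ as before. \eop

\section{Counting resonant frequencies}\label{s3}

Let $\iota_1,\dots,\iota_{m+1}\in\{\pm1\}$ with $\sum_j\iota_j=1$. For ${\bf k}=(k_1,\dots,k_{m+1})\in(\Z^n)^{m+1}$ put
$$k_0=\sum_{j\ge1}\iota_jk_j,\qquad\Omega({\bf k})=\sum_{j\ge1}\iota_jQ(k_j)-Q(k_0),\qquad{\rm diam}\,{\bf k}=\max_{i,j\ge1}|k_i-k_j|.$$
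The quadratic form $\Omega$ is unchanged when all $k_j$ are translated by the same vector. Also $|k_0-k_j|\le m\,{\rm diam}\,{\bf k}$.

Fix dyadic numbers $N_0$, $L$ and $N_1\ge\dots\ge N_{m+1}$. Let $\mathbb T$ be the set of ${\bf k}$ with
$$N_j\le\langle k_j\rangle<2N_j\quad(0\le j\le m+1),\qquad L\le1+{\rm diam}\,{\bf k}<2L.$$
We assume that $\mathbb T\ne\emptyset$, and put
$$R_j=N_j\wedge L,\qquad R=R_2,\qquad\Gamma=1\vee(L/N_0).$$
Then $N_0,L\lesssim N_1$ and $R_1\sim L$. If $L\ll N_1$, all of $N_0,\dots,N_{m+1}$ are comparable. Once $k_0$ or $k_1$ is given, each $k_j$ with $j\ge2$ lies in a fixed ball of radius $O(R_j)$. For nonnegative sequences with $\|a_0\|_{\ell^{q'}}=1$ and $\|a_j\|_{\ell^q}=1$ ($j\ge1$), Schur's test therefore gives
\begin{align}
\sum_{{\bf k}\in\mathbb T}\prod_{j\ge0}a_j(k_j)\lesssim R^{nm}. \label{triv}
\end{align}

\begin{lem}\label{sel}
For each ${\bf k}\in\mathbb T$ there are distinct $a,b,c$ for which the three brackets in \eqref{blk} are $\gtrsim L$.
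\end{lem}
\pf Let $\ell={\rm diam}\,{\bf k}$ and choose $i\ge1$ with $|k_i-k_0|\ge\ell/2$. Suppose the other $m$ points have diameter at least $\ell/10m$. Then take $b=i$, and take $a,c$ realizing that diameter, with $k_c$ the farther of the two from $k_b$.

Otherwise the other points lie within $\ell/10m$ of one of them, say $z$. Then $|k_i-z|\ge\ell/2$ and $|k_0-z|\ge|k_i-z|-\ell/10$. Take $c=i$ and any two other indices $a,b$. \eop

\begin{prop}\label{count}
For every interval $\mathcal J$ of length $L$, and $a_j$ as above,
$$\sum_{{\bf k}\in\mathbb T,\ \Omega({\bf k})\in\mathcal J}\ \prod_{j\ge0}a_j(k_j)\lesssim\Gamma\log(2R)\prod_{j\ge2}R_j^{s_*(m,q)}.$$
\end{prop}
\pf The case $q=1$ is trivial. Since $s_*$ is affine in $1/q$ on either side of $q=m'$, multilinear interpolation reduces the proof to $q=m'$ and $q=\infty$.

{\bf Step 1.} {\it Counting pairs.} Fix all of $k_0,\dots,k_{m+1}$ except $k_i$ and $k_j$. Then $k_j$ determines $k_i$, and $\Omega$ is a polynomial of degree at most $2$ in $k_j$, with gradient $\pm\nabla Q(k_j-k_i)$. We claim that, for $1\le r,B\lesssim L$,
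\begin{align}
\#\{k_j\text{ in a ball of radius }O(r):\ \langle k_i-k_j\rangle\sim B,\ \Omega\in\mathcal J\}\lesssim r^{n-1}L/B. \label{pair}
\end{align}
This is trivial for $B\lesssim1$. Otherwise some partial derivative of $\Omega$ has size $\gtrsim B$. On a line in that coordinate direction, the points where this holds and $\Omega\in\mathcal J$ lie in two intervals of length $O(L/B)$. This proves \eqref{pair}.

{\bf Step 2.} {\it The case $q=m'$, where $s_*=(n-1)/m$.} Among $k_1,\dots,k_{m+1}$, let $k_a$ be closest to $k_0$, and let $k_b$, $b\ne a$, be farthest from $k_a$. Splitting $\mathbb T$, we may assume that $a$ and $b$ are fixed. Then $\langle k_a-k_b\rangle\sim L$, so $R_a\vee R_b\sim L$.

Let $C_{ij}$ be the largest number of choices of $(k_i,k_j)$ when the other frequencies are fixed. By \eqref{pair}, $C_{ab}\lesssim(R_a\wedge R_b)^{n-1}$. We claim that
\begin{align}
C_{0j}\lesssim\Gamma\log(2R_j)R_j^{n-1},\qquad j\ne0,a,b. \label{C0j}
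\end{align}
If $N_j\ll N_0$, use \eqref{pair} with $B=N_0$ and $r=R_j$. Suppose that $N_j\gtrsim N_0$. If $\langle k_0-k_j\rangle\sim B$, then $|k_j-k_a|\lesssim B$ by the choice of $a$. Hence
$$C_{0j}\lesssim\sum_{B\lesssim L}(B\wedge R_j)^{n-1}L/B\lesssim\log(2R_j)R_j^{n-2}L,$$
where $B$ is dyadic and we used $n\ge2$. Since $L/R_j\lesssim\Gamma$, \eqref{C0j} follows. Note also that $R_j\lesssim R$ in \eqref{C0j}, because $j=1$ forces $R\ge R_a\vee R_b\sim L$.

For any pair $\{i,j\}$, our sum is at most $C_{ij}\|a_i\|_{\ell^\infty}\|a_j\|_{\ell^\infty}\prod_{l\ne i,j}\|a_l\|_{\ell^1}$. Interpolate with equal weights between the $m$ pairs $\{a,b\}$ and $\{0,j\}$, $j\ne0,a,b$. Each index $j\ge1$ occurs in one pair, and $0$ occurs in $m-1$ pairs. So we obtain the norms $\|a_0\|_{\ell^m}$ and $\|a_j\|_{\ell^{m'}}$. The constant is the required one, since $(R_a\wedge R_b)\prod_{j\ne0,a,b}R_j\sim\prod_{j\ge2}R_j$.

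{\bf Step 3.} {\it The case $q=\infty$, where $s_*=n-1/m$.} Fix $k_0$. It suffices to show that the number of ${\bf k}$ is $\lesssim\Gamma\log(2R)R^{n-1}\prod_{j\ge3}R_j^n$. Fix also $k_3,\dots,k_{m+1}$ and count $(k_1,k_2)$ by \eqref{pair}. If $N_2\ll N_1$, then $B\sim L$ and the count is $O(R^{n-1})$. So assume $N_2\sim N_1$, which gives $R\sim L$.

{\it Case a.} $\iota_1=\iota_2$. Then $k_1+k_2$ is fixed and we can take $r=B$. The count is $\lesssim\sum_BB^{n-2}L\lesssim L^{n-1}\log(2L)$.

{\it Case b.} $\iota_1=-\iota_2$. Then $k_1-k_2=\pm(k_0-\sum_{j\ge3}\iota_jk_j)=:w$ is fixed, and the count is $O(L^n\langle w\rangle^{-1})$. Since $n\ge2$, the average of $\langle w\rangle^{-1}$ over the ball containing $k_3$ is $O(1/R_3)$. If $N_3\ll N_0$, then $\langle w\rangle\sim N_0$. In either event the sum over $k_3$ is $O(\Gamma L^{n-1}R_3^n)$. \eop

\section{Nonlinear estimates above the critical line}\label{s4}

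For dyadic $K$, a {\it $K$-atom} is the restriction to $I\times\R^n$ of a function
$$e^{\ii\omega t}\sum_{K\le\langle k\rangle<2K}u_k,\qquad\omega\in\R,\qquad\big\|\,\|u_k\|_{Y_k}\big\|_{\ell^q_k}\le1.$$
It is essential that $\omega$ does not depend on $k$. Let $Z_K$ be the space of absolutely convergent combinations of $K$-atoms, with the atomic norm. Put
$$\|u\|_Z=\inf\Big\{\big\|K^s\|u_K\|_{Z_K}\big\|_{\ell^q_K}:\ u=\sum_Ku_K\Big\}.$$
This is a Banach space. By Proposition \ref{lin},
\begin{align}
\|S(t)f\|_Z\lesssim\|f\|_{\cM^s},\qquad\big\|\,\|P_Ku\|_{L^\infty(I,\cM^s)}\big\|_{\ell^q_K}\lesssim\|u\|_Z. \label{Z1}
\end{align}
For $r\ge2$, interpolation gives $\|\sum_ku_k\|_{L^r}\lesssim\|\,\|u_k\|_{L^r}\|_{\ell^{r'}}$. If $s>s_*$ and $r\le m+2$, then $s>0\vee(n/q'-n/r)$. Using the $L^\infty L^2\cap L^4$ bound and Bernstein's inequality, we get
\begin{align}
Z\subset L^\infty(I,L^{m+1}),\qquad\text{and}\quad Z\subset L^{m+2}_{t,x}\ \text{ in the global setting}. \label{Z2}
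\end{align}
In particular, products may be expanded term by term. We write $u^{\iota}$ for $u$ if $\iota=1$ and for $\bar u$ if $\iota=-1$.

\begin{prop}\label{nl}
Let $\sum_j\iota_j=1$, and let $\gamma$ be a multi-index with $|\gamma|\le1$. If $s\ge|\gamma|/m$ and $s>s_*$, then
\begin{align}
\Big\|\A\,\partial_x^\gamma\prod_{j=1}^{m+1}u_j^{\iota_j}\Big\|_Z\lesssim\prod_j\|u_j\|_Z. \label{multi}
\end{align}
\end{prop}
\pf {\bf Step 1.} {\it Reduction to atoms.} Let $u_j=e^{\ii\omega_jt}\sum_ku_{j,k}$ be $N_j$-atoms, relabeled so that $N_1\ge\dots\ge N_{m+1}$. Let $G$ be the part of their product with ${\bf k}\in\mathbb T$. The term indexed by ${\bf k}$ is the sum of its projections $\Box_{k_0+h}$ over $O(1)$ vectors $h$, and we treat each $h$ separately. We claim that $\A G$ is a sum of elements of the spaces $Z_K$, $K\sim N_0$, of norm
\begin{align}
\lesssim L^{-1}\Gamma\log^{m+3}(2R)\prod_{j\ge2}R_j^{s_*}. \label{claim}
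\end{align}
Assume this. Multiply \eqref{claim} by $N_0^{s+|\gamma|}\prod_{j\ge1}N_j^{-s}$. Since $s>s_*$, for some $\epsilon>0$ the result is
$$\lesssim\Big(\frac{N_0}{N_1}\Big)^s\frac{N_0^{|\gamma|}}{N_0\wedge L}\,R^{-\epsilon}\prod_{j\ge2}\Big(\frac{R_j}{N_j}\Big)^s.$$
If $L\sim N_1$, this is $O((N_0/N_1)^sN_2^{-\epsilon})$. If $L\ll N_1$, all $N_j$ are comparable and it is $\lesssim(N_1/L)^{|\gamma|-ms}L^{-\epsilon}\lesssim L^{-\epsilon}$. So its sum over $L,N_2,\dots,N_{m+1}$ is $O((N_0/N_1)^s)$. As $s>0$ and $N_0\lesssim N_1$, Young's inequality gives \eqref{multi}.

{\bf Step 2.} {\it Large $\varrho$.} Let $J=R^{2nmq}$ and $\Lambda=JL$. Split $u_{j,k}=u_{j,k}^{\rm lo}+u_{j,k}^{\rm hi}$ as in Lemma \ref{mod}. By Lemma \ref{sel} and Proposition \ref{block}, a term with a factor $u^{\rm hi}$ gains $L^{-1}J^{-1/2}$ in $\cN_{k_0+h}$. By \eqref{triv} and Proposition \ref{lin}, these terms contribute $O(L^{-1}J^{-1/2}R^{nm})=O(L^{-1})$ to \eqref{claim}.

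{\bf Step 3.} {\it The main term.} Expand each $u^{\rm lo}_{j,k}$ by Lemma \ref{mod}(b). This writes the low part of $u_j$ as a combination of atoms, with different $\omega_j$, of total mass $O(\log2R)$. At the cost of $\log^{m+1}(2R)$, we may thus assume that $|\varrho|\le L$ on the Fourier support of every $u_{j,k}$.

Put $\omega=\sum\iota_j\omega_j$. Translation invariance gives $|\nabla\Omega|\lesssim L$ near $\mathbb T$. So the term indexed by ${\bf k}$ has Fourier support in $\varrho=\omega+\Omega({\bf k})+O(L)$. For $l\in\Z$, let $G_{l,k}$ be the projection $\Box_k$ of the sum of the terms with $k_0+h=k$ and $\omega+\Omega({\bf k})\in[lL,(l+1)L)$. Put $\alpha_l=\|\,\|G_{l,k}\|_{\cN_k}\|_{\ell^q_k}$. By Lemma \ref{sel}, Propositions \ref{block} and \ref{count}, and \eqref{triv},
$$\sup_l\alpha_l\lesssim L^{-1}\Gamma\log(2R)\prod_{j\ge2}R_j^{s_*},\qquad\|\alpha\|_{\ell^q}\lesssim L^{-1}R^{nm}.$$
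For $|l|\gg1$, Lemma \ref{mod}(a) gives $\A G_{l,k}=e^{\ii lLt}w_{l,k}-S(t)w_{l,k}(0)$, with $\|w_{l,k}\|_{Y_k}\lesssim|l|^{-1}\|G_{l,k}\|_{\cN_k}$. For $|l|\lesssim1$ we use Proposition \ref{lin}. The atomic norm of $\A G$ is therefore bounded by a constant times
$$\sum_l\langle l\rangle^{-1}\alpha_l\lesssim\log(2J)\sup_l\alpha_l+J^{-1/q}\|\alpha\|_{\ell^q}.$$
This proves \eqref{claim}. \eop

For $q=1$ no counting is needed, and the signs may be arbitrary.

\begin{prop}\label{nl1}
Let $q=1$, $d\ge2$ and $s\ge1/d$. Then \eqref{multi} holds for $d+1$ factors, arbitrary signs $\iota_j$ and $|\gamma|\le1$, with constant $C^d$.
\end{prop}
\pf It suffices to treat $u_j\in Y_{k_j}$, since the factors $e^{\ii\omega t}$ do not change the $\cN_k$ norms. The product meets $O(d^n)$ cubes $k_0$. Let $|k_c|$ be maximal, so that $\langle k_0\rangle\lesssim d\langle k_c\rangle$. For $j\ne c$ put $B_j=\langle k_j-k_0\rangle\wedge\langle k_j-k_c\rangle$. Then $\langle k_0\rangle\lesssim d\langle k_j\rangle B_j$. Choose $a,b$ with the two largest values of $B_j$. The decay factor in \eqref{blk} is then at most
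$$\prod_{j\ne c}B_j^{-1/d}\lesssim d\,\langle k_0\rangle^{-1}\prod_{j\ne c}\langle k_j\rangle^{s}.$$
Now apply Proposition \ref{lin}. \eop

\section{Nonlinear estimates on the critical line}\label{s5}

In this section \eqref{crit} holds, $m\ge4$ and $m'\le p\le2$. For a unit vector $e$ we write $x=ze+x'$ and $\xi=\zeta e+\xi'$, with $x',\xi'\perp e$. For functions $g(t,x')$ of $n$ variables put
$$\|g\|_{E_K}=\|g(\cdot/K,\cdot)\|_{\cM^0}.$$

\begin{lem}\label{E}
{\rm(a)} The indicators of half-spaces are uniformly bounded multipliers of $M^0_{p,q}$, for any $1<p,q<\infty$.

{\rm(b)} If $K\lesssim K'$, then $\|g\|_{E_K}\lesssim\|g\|_{E_{K'}}$.
\end{lem}
\pf (a) We may take the half-space $y_1>0$. The sawtooth $\varsigma(y_1)=\sum_{j\ne0}e^{\ii jy_1}/(2\pi\ii j)$ has a unit jump at $0$. So $1_{y_1>0}=a(y_1)+b(y_1)\varsigma(y_1)$, with $a,b$ smooth and with all derivatives bounded. Multiplication by $\varsigma$ acts on the sequence $e^{-\ii ky}\Box_kf$ as the discrete Hilbert transform in the first index. This is bounded on $\ell^q(L^p)$ for $1<p,q<\infty$; see \cite{BCP}.

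(b) Put $\Lambda=K'/K$. If $h$ has frequency $k$, then $h_\Lambda=h(\Lambda\,\cdot,\cdot)$ meets $O(\Lambda)$ frequency cubes, and these families of cubes have bounded overlap. Interpolation between $p=1$ and $p=2$ gives $\sum_l\|\Box_lh_\Lambda\|_p\lesssim\Lambda^{1/p}\|h_\Lambda\|_p=\|h\|_p$. \eop

Let $\|w\|_{\mathcal O}$ be the supremum over $\alpha_1,\alpha_2>0$ of the norms of multiplication by $w(\alpha_1t,\alpha_2x')$ on $M^0_{2,q}$ and on $M^0_{p,q}$. Then $\|wg\|_{E_K}\le\|w\|_{\mathcal O}\|g\|_{E_K}$ for every $K$.

\begin{prop}\label{max}
{\rm(Multiplier estimate)} There is $r_1<m$ with the following property. If $r_1\le r\le\infty$ and $\hat f$ is supported in $|\xi|\le4N$, $N\ge1$, then, uniformly in $e$,
$$\|S(t)f\|_{L^r_z\mathcal O}\lesssim N^{n/q'-1/r}\|f\|_{M^0_{2,q}}.$$
\end{prop}
\pf Let $\tilde q=q\wedge2>m'$. By H\"older's inequality, $\|\hat f\|_{\tilde q}\lesssim N^{n/\tilde q-n/q}\|f\|_{M^0_{2,q}}$. By scaling, it suffices to prove the bound $O(1)$ when $N=1$ and $\|\hat f\|_{\tilde q}=1$.

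For $u=S(t)f$ with $N=1$ we use two estimates:
\begin{align}
\|u\|_{L^{r_0}_zL^\infty_{t,x'}}\lesssim\|f\|_2\quad(r_0>2),\qquad\|u\|_{L^{7/2}_{t,x}}\lesssim\|\hat f\|_\infty. \label{two}
\end{align}
The first follows by $TT^*$, because the localized kernel of $S(t)$ is $O(\langle z\rangle^{-n/2})$ uniformly in $(t,x')$. For $n\ge3$ the second follows from the Strichartz and Bernstein inequalities. For $n=2$ it is the restriction theorem $L^\infty\to L^a$, $a>10/3$, for compact pieces of the paraboloid (Tao \cite{Tao}) and of the saddle (Lee \cite{Lee}, Vargas \cite{Va}).

Next, for $2\le b<\infty$ and $0<\theta<1$, we claim that for each $z$,
\begin{align}
\|u\|_{\mathcal O}\lesssim\|\hat f\|_1^{1-\theta}\|u\|_{L^b_{t,x'}}^\theta\qquad\text{if}\quad\theta\Big(\frac12-\frac1b\Big)<\frac1m. \label{O}
\end{align}
Indeed, $u=\varphi*u$ in $(t,x')$ for a fixed $\varphi$ with $\hat\varphi\in C_c^\infty$. Any dilate of $\varphi*w$ multiplies $L^2$ with norm $O(\|w\|_\infty)$. It multiplies every $M^0_{p_0,q_0}$ with norm $\lesssim\|\hat\varphi\hat w\|_1\lesssim\|w\|_2$. By bilinear interpolation, any dilate of $u$ multiplies $M^0_{p_1,q_1}$ with norm $O(\|u\|_{L^b})$ when $1/p_1$ and $1/q_1$ are at distance less than $1/b$ from $1/2$. Being a superposition of characters, it also multiplies every $M^0_{p_0,q_0}$ with norm $O(\|\hat f\|_1)$. Interpolating these two bounds covers all reciprocal exponents at distance less than $\theta/b+(1-\theta)/2$ from $1/2$. This distance exceeds $1/2-1/m$, and $p,q\in[m',m]$. So \eqref{O} holds.

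For small $\epsilon>0$ put $1/b=2\epsilon/7$ and $1/\tilde r=(1-\epsilon)/r_0+2\epsilon/7$. Take $r_0>2$ so close to $2$ that $1/\tilde r>1/2-1/b$. We can then choose $\theta$ with
$$\theta(1/2-1/b)<1/m<\theta/\tilde r.$$
Put $r_1=\tilde r/\theta<m$, and note that $\theta\to2/m$ as $\epsilon\to0$.

Split $\hat f=\sum_{A\ge1}\hat f_A$ dyadically according to the size of $1\vee|\hat f|$. Then $\|\hat f_A\|_\infty\lesssim A$, $\|\hat f_A\|_2\lesssim A^{1-\tilde q/2}$ and $\|\hat f_A\|_1\lesssim A^{1-\tilde q}$. By \eqref{two}, \eqref{O} and H\"older's inequality,
$$\|S(t)f_A\|_{L^{r_1}_z\mathcal O}\lesssim A^{(1-\theta)(1-\tilde q)+\theta(1-\epsilon)(1-\tilde q/2)+\theta\epsilon}.$$
As $\epsilon\to0$ the exponent tends to $1-\tilde q/m'<0$. So we can sum in $A$ if $\epsilon$ is small. The case $r=\infty$ follows from $\|u\|_{\mathcal O}\lesssim\|\hat f\|_1$, and the other cases from H\"older's inequality. \eop

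We now redefine the spaces $Z_K$ and $Z$. A {\it $K$-atom} is a function
$$e^{\ii\omega t}1_H(t,x)S(t)f,\qquad\omega\in\R,\qquad\|f\|_{\cM^0}\le1.$$
Here $H$ is a half-space of $\R^{1+n}$ or the whole space, and $\hat f$ is supported in $K/4\le|\xi|\le4K$ (in $|\xi|\le4$ if $K=1$). The space $Z_K$ consists of the restrictions to $I\times\R^n$ of integrals of $K$-atoms against finite measures, normed by the infimum of the total mass. Put
$$\|u\|_Z=\big\|K^s\|P_Ku\|_{Z_K}\big\|_{\ell^q_K}.$$
This is a Banach space, and \eqref{Z1} holds by Lemma \ref{E}(a). Since $m\ge4$, we still have $s>0\vee(n/q'-n/r)$ for $r\le m+2$. So \eqref{str} gives \eqref{Z2} as before, and also $Z\subset L^{m+1}(I\times\R^n)$.

Fix a small $c>0$ and let $K$ be large. A {\it cap} at scale $K$ is a ball $\Theta=B(\xi_0,cK)$ with $K/4\le|\xi_0|\le4K$. It is {\it transversal} to $e$ if $|e\cdot\nabla Q(\xi_0)|\ge|\nabla Q(\xi_0)|/2$. In that case $|\partial_eQ|\sim K$ on $3\Theta$. Any two caps are transversal to a common $e$: take a suitable bisector of the lines spanned by the two gradients. Put $\omega_j=c^2K^2j$.

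\begin{lem}\label{trace}
{\rm(Smoothing estimates)} Let $\Theta$ be a cap at scale $K$, transversal to $e$.

{\rm(a)} If the functions $\hat f_j$, $j\in\Z$, are supported in $3\Theta$, then
$$\Big\|1_I\sum_je^{\ii\omega_jt}S(t)f_j\Big\|_{L^\infty_zE_K}\lesssim\big\|\,\|f_j\|_{\cM^0}\big\|_{\ell^q_j}.$$

{\rm(b)} If $\chi$ is a bump function adapted to $\Theta$, and $K/2\le|\xi_0|\le2K$, then
$$\|K\chi(D)\A G\|_{Z_K}\lesssim\|1_IG\|_{L^1_zE_K}.$$
\end{lem}
\pf (a) We prove this with $M^0_{p,q}$ in place of $\cM^0$, for all $1<q<\infty$, and in the local setting for all $1<p<\infty$. Let $\psi=1$ in the global setting. In the local setting let $\psi$ be a Schwartz function with $\psi\ge1$ on $I$ and $\hat\psi\in C_c^\infty$. By Lemma \ref{E}(a) we may replace $1_I$ by $\psi(t)$.

For fixed $z$, the function $\psi e^{\ii\omega_jt}S(t)\Box_kf_j$ has Fourier support in the box $|\tau-\omega_j-Q(k)|\lesssim K$, $|\xi'-k'|\lesssim1$. By transversality, these boxes have bounded overlap in $(j,k)$. So it suffices to show that
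$$K^{1/p}\|\psi S(t)\Box_kf\|_{L^p_{t,x'}}\lesssim\|\Box_kf\|_p.$$
In the global setting this is Plancherel's theorem, with the change of variable $\tau=Q(\xi)$. In the local setting the kernel is $O(\langle x-y-tv_k\rangle^{-2n})$. Its integral in $y$ is $O(1)$, and its integral in $(t,x')$ is $O(1/K)$. So Schur's test applies.

(b) By Lemma \ref{E}(a), superposition and translation, we may take $G=\delta(z)g(t,x')$, with $g$ supported in $I\cap\{t>0\}$. Negative times are treated in the same way. By density we may assume that $\hat g$ is smooth. Let $\tilde\chi$ be a bump function supported in $3\Theta$ and equal to $1$ on $2\Theta$. Define
$$\hat f_j(\xi)=K\tilde\chi(\xi)\,\hat g(Q(\xi)+\omega_j,\xi').$$
The dual of (a) with exponents $(p',q')$ gives $\|\,\|f_j\|_{\cM^0}\|_{\ell^q}\lesssim\|g\|_{E_K}$.

Assume that $\partial_eQ>0$ on $\Theta$, and let $H=\{z<0\}$. For $\xi\in\Theta$ and $|\varrho|\le c^2K^2$, there is a unique $\zeta_*$ with $(\zeta_*,\xi')\in2\Theta$ and $Q(\zeta_*,\xi')=\tau$. At such points the space-time Fourier transform satisfies
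$$\mathscr F(1_HS(t)f_j)=\frac{K\hat g(\tau+\omega_j,\xi')}{\ii(\zeta_*-\zeta-\ii0)\,\partial_eQ(\zeta_*,\xi')},\qquad\varrho=(\zeta_*-\zeta)\,\partial_eQ\Big(\frac{\zeta+\zeta_*}2,\xi'\Big).$$
The Fourier transform of $K\chi(D)\A G$ is $K\chi\hat g/\ii(\varrho-\ii0)$. Inserting the partition of unity $\sum_j\eta(\varrho/c^2K^2-j)$, we obtain
$$K\chi(D)\A G=\sum_je^{\ii\omega_jt}\,\Psi_j(D_{t,x})\big(1_HS(t)f_j\big),$$
where
$$\Psi_j=\chi(\xi)\,\eta\Big(\frac\varrho{c^2K^2}\Big)\frac{\varrho}{\varrho+\omega_j}\,\frac{\partial_eQ(\zeta_*,\xi')}{\partial_eQ((\zeta+\zeta_*)/2,\xi')}.$$
For $j=0$ the factor $\varrho/(\varrho+\omega_j)$ is read as $1$.

The functions $\langle j\rangle\Psi_j(K^2\tau,K\xi)$ are bounded in $C_c^\infty$. So the $j$th term is an integral of translates of $e^{\ii\omega_jt}1_HS(t)f_j$ against a rapidly decreasing kernel. Translation by $(t_0,x_0)$ replaces $f_j$ by $S(-t_0)f_j(\cdot-x_0)$, whose norm is $\lesssim\langle t_0\rangle^{C}\|f_j\|_{\cM^0}$. Hence the $Z_K$ norm is $\lesssim\sum_j\langle j\rangle^{-1}\|f_j\|_{\cM^0}$. This is $\lesssim\|g\|_{E_K}$, because $q<\infty$. \eop

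\begin{prop}\label{nlc}
Estimate \eqref{multi} holds in the present space $Z$ for $|\gamma|\le1$.
\end{prop}
\pf Let $G$ be the product. For $N_0\lesssim1$, Duhamel's formula writes $P_{N_0}\A\partial^\gamma_xG$ as an integral of atoms with $H=\{t\gtrless t'\}$. Its total mass is $\lesssim\|G\|_{L^1(I\times\R^n)}\lesssim\prod\|u_j\|_Z$.

Now let $N_0$ be large. Decompose $u_j=\sum P_{N_j}u_j$ and relabel so that $N_1\ge\dots\ge N_{m+1}$. Only $N_1\gtrsim N_0$ contributes. Replace each $P_{N_j}u_j$ by an atom $w_j$. Split the datum of $w_1$ and the symbol of $P_{N_0}$ into $O(1)$ caps. For each pair of caps choose a common transversal $e$.

By Lemmas \ref{trace}(a) and \ref{E}(a), $1_Iw_1$ is bounded in $L^\infty_zE_{N_1}$. Apply Proposition \ref{max} to $w_2$ with $1/r=1/m+\epsilon$, to $w_{m+1}$ with $1/r=1/m-\epsilon$, and to the other factors with $r=m$. By Lemmas \ref{trace}(b) and \ref{E},
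$$\Big\|P_{N_0}\A\partial_x^\gamma\prod_jw_j^{\iota_j}\Big\|_{Z_{N_0}}\lesssim\Big(\frac{N_{m+1}}{N_2}\Big)^\epsilon\prod_{j\ge2}N_j^s.$$
Put $c_{j,N}=N^s\|P_Nu_j\|_{Z_N}$. Fixing the ratios $N_j/N_2$ and using H\"older's inequality, we get
$$\sum_{N_2\ge\dots\ge N_{m+1}}\Big(\frac{N_{m+1}}{N_2}\Big)^\epsilon\prod_{j\ge2}c_{j,N_j}\lesssim\prod_{j\ge2}\|c_j\|_{\ell^m}\le\prod_{j\ge2}\|u_j\|_Z,$$
since $q\le m$. Finally, $\sum_{N_1\gtrsim N_0}(N_0/N_1)^sc_{1,N_1}$ is bounded in $\ell^q_{N_0}$ by $C\|u_1\|_Z$. \eop

\section{Proof of Theorems \ref{th1} and \ref{th3}}

{\bf Proof of Theorem \ref{th1}.} Work first in the global setting. By Proposition \ref{nl} or \ref{nlc}, the map
$$\mathcal Tu=S(t)u_0-\ii\A\big(\vec\lambda\cdot\nabla(|u|^{2\kappa}u)+\mu|u|^{2\nu}u\big)$$
is a continuous polynomial on $Z$. For the term with $\mu$ we use Proposition \ref{nl} with $\gamma=0$ and with $2\nu$ in place of $m$. For small data, $\mathcal T$ is a contraction on a small ball. Its fixed point $u$ is the limit of the Picard iterates, depends analytically on $u_0$, and satisfies $\|u\|_Z\lesssim\|u_0\|_{M^s_{2,q}}$.

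By \eqref{Z2} and the equation, each $\Box_ku$ is continuous in time. Also $|u|^mu\in L^{(m+2)'}_{t,x}$, and likewise for the term with $\mu$. So \eqref{str} shows that $\Box_kS(-t)u(t)$ converges in $L^2$ as $t\to\pm\infty$. By \eqref{Z1}, the high frequency tail of $u(t)$ is small uniformly in $t$. This proves (a).

For (b), we work in the local setting and choose $\beta$ so small that $\|u_0\|_{\cM^s}\le2\delta$. The constants do not depend on $\beta$. So the same Picard iterates converge in the local space $Z$, and $u\in C([-1,1],M^s_{p,q})$. The global space $Z$ is invariant under time translation, and $\|u(t_0)\|_{M^s_{2,q}}\lesssim\delta$ for every $t_0$. Hence $u(t_0+\cdot)$ is the small fixed point with datum $u(t_0)$. We can therefore repeat the argument at $t_0=\pm1,\pm2,\dots$, with a new $\beta$ each time. \eop

\noindent{\bf Proof of Theorem \ref{th3}.} The vector $U=(u,\nabla u)$ satisfies $\cL U=-\ii(F,\nabla F)$, where $F=F(U,\bar U)$ contains no derivative of $U$. We solve this system in $Z$ as above. In case (ii) we use Proposition \ref{nl} or \ref{nlc}. In case (i) we sum the power series by Proposition \ref{nl1}. There $U\in L^4_{t,x}\cap L^\infty_{t,x}$, so $F\in L^{4/3}_{t,x}$, which gives scattering. All Picard iterates have the form $(u,\nabla u)$, and hence so does the limit. \eop

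\section{Ill-posedness}

We prove Theorem \ref{th2}. For (b), take a nonzero solution $u$ from Theorem \ref{th1}. Scattering and dispersive decay give $\|u(t)\|_{M^s_{p,q}}\to0$ as $t\to-\infty$ when $p>2$. So we can take $u_j=u(\cdot-j)$.

For (a) we may assume that $\lambda_1\ne0$, and that ${\rm Re}\,\lambda_1>0$ if ${\rm Re}\,\vec\lambda\ne0$. Let $\mathscr S_0=\{f:\hat f\in C_c^\infty\}$. In this section $K$ is a large integer. For $\phi\in\mathscr S_0$ and $A>0$ put
$$\Phi(x)=\int_0^A|\phi(x-2\varepsilon_1re_1)|^m\,dr.$$

\begin{lem}\label{bad}
{\rm(a)} Let $s\ge1/m$, and assume that $(s,q)$ is not admissible or that $p>m$. Then $\phi$ and $A$ can be chosen with $\|\phi\|_{M^s_{p,q}}$ arbitrarily small and $\|\Phi\|_\infty$ arbitrarily large.

{\rm(b)} For every bounded continuous $w$ there is $g\in\mathscr S_0$ with $\|g\|_{M^0_{1,q}}\le1$ and $\|wg\|_{M^0_{\infty,q}}\gtrsim\|w\|_\infty$.
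\end{lem}
\pf (a) It suffices to disprove the trace inequality $\|\phi(\cdot,0)\|_{L^m(\R)}\lesssim\|\phi\|_{M^s_{p,q}}$. Let $h$ be a function of $d$ variables with $h(0)=1$ and with $\hat h$ smooth and supported in an annulus. Then $\|h(N\cdot)\|_{M^s_{p,q}(\R^d)}\lesssim N^{s-d/q'}$. One of the following cases occurs.

{\it Case 1.} $s\le(n-1)/q'$, so that $q>1$. Take $d=n-1$ and $\phi=h_0(x_1)\sum_{j=1}^Jh(2^j\bar x)$, with $0\ne h_0\in\mathscr S_0(\R)$. The left side is $\sim J$ and the right side is $O(J^{1/q})$.

{\it Case 2.} $s<n/q'-1/m$. Take $d=n$ and $\phi_j=2^{j/m}h(2^jx)$. The left side is constant and the right side tends to $0$.

{\it Case 3.} $s=n/q'-1/m$ and $q>m$. Add translates of $\phi_1,\dots,\phi_J$ placed far apart on the $x_1$-axis. The left side is $\gtrsim J^{1/m}$ and the right side is $O(J^{1/q})$.

{\it Case 4.} $p>m$. Add $J$ such translates of $\phi_1$. The left side is $\gtrsim J^{1/m}$ and the right side is $O(J^{1/p})$.

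(b) Let $g=N^{n/q'}g_0(N(\cdot-x_0))$ with $0\ne g_0\in\mathscr S_0$. Then $\|g\|_{M^0_{1,q}}\lesssim1$. As $N\to\infty$ we have, uniformly in $k$,
$$N^{n/q}|\Box_k(wg)(x_0)|=c\,|w(x_0)\hat g_0(k/N)|+o(1),\qquad c>0.$$
Take the $\ell^q$ norm over $|k|\lesssim N$. \eop

\noindent{\bf Failure of smoothness.} As in \cite{W}, a $C^{m+1}$ solution map would give
\begin{align}
\sup_{0\le t\le T}\big\|\A\,\vec\lambda\cdot\nabla(|Sf|^mSf)(t)\big\|_{M^s_{\infty,q}}\lesssim\|f\|_{M^s_{p,q}}^{m+1},\qquad f\in\mathscr S_0. \label{cm}
\end{align}
If $s<1/m$, take $f=e^{\ii Kx_1}g$ with $0\ne g\in\mathscr S_0$. The function on the left is the boost of $\A(\ii K\lambda_1+\vec\lambda\cdot\nabla)(|Sg|^mSg)$. So \eqref{cm} gives $K^{1+s}\lesssim K^{(m+1)s}$, which is false.

If $s\ge1/m$, take $f=\phi+\alpha\psi$, with $\alpha\in\mathbb C$ and $\psi=K^{-s}e^{\ii Kx_1}g$. Extracting the coefficient of $\alpha$ in \eqref{cm}, we obtain
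$$\sup_{0\le t\le T}\|\A\,\vec\lambda\cdot\nabla(|S\phi|^mS\psi)(t)\|_{M^s_{\infty,q}}\lesssim(\|\phi\|_{M^s_{p,q}}+\|\psi\|_{M^s_{p,q}})^{m+1}.$$
At $t=A/K$, the function on the left is $K^{-s}$ times the boost of
$$\int_0^tS(t-t')(\ii K\lambda_1+\vec\lambda\cdot\nabla)\big[\,|S(t')\phi|^m(\cdot-2\varepsilon_1Kt'e_1)\,S(t')g\,\big]dt'.$$
This converges in $\mathscr S$ to $\ii\lambda_1\Phi g$ as $K\to\infty$. Hence $\|\Phi g\|_{M^0_{\infty,q}}\lesssim(\|\phi\|_{M^s_{p,q}}+\|g\|_{M^0_{1,q}})^{m+1}$, which contradicts Lemma \ref{bad}.

\medskip
To pass to actual solutions we use a lemma of Cauchy--Kovalevskaya type. Put $\|f\|_{[r]}=\sum_ke^{r|k|}\|\Box_kf\|_2$. From now on $\tau$ denotes a rescaled time.

\begin{lem}\label{ck}
Consider $w_\tau=\ii a_K(D)w+b_K(D)(|w|^mw)$ on $[0,A]$, where $a_K$ is real and $|b_K(\xi)|\lesssim1+|\xi|/K$. Let $w^0(\tau)$ be independent of $K$ and bounded in $\|\cdot\|_{[r]}$ for some $r>0$. Assume that it solves the equation up to an error that tends to $0$ in this norm, uniformly in $\tau$, as $K\to\infty$. Let $\hat\psi_K$ be supported in $|\xi|\le2K$, with $\|\psi_K\|_{[0]}\to0$.

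Then for large $K$ there is a solution on $[0,A]$ with datum $w^0(0)+\psi_K$, and $\sup_\tau\|w-w^0\|_{[1/K]}\to0$. In the same norm, it differs from the solution with datum $w^0(0)$ by $O(\|\psi_K\|_{[0]})$.
\end{lem}
\pf Put $\ell_k=1+|k|/K$ and $W_k(\tau)=e^{|k|/K+B\ell_k(A-\tau)}$. We measure $y=w-w^0$ by
$$\|y\|_*=\sup_\tau\sum_kW_k\|\Box_ky\|_2+B\int_0^A\sum_k\ell_kW_k\|\Box_ky\|_2\,d\tau.$$
If $y_\tau=\ii a_K(D)y+G$, integration for each $k$ gives
$$\|y\|_*\lesssim\sum_kW_k(0)\|\Box_ky(0)\|_2+\int_0^A\sum_kW_k\|\Box_kG\|_2\,d\tau.$$
We have $\ell_{k+l}\le\ell_k+\ell_l$ and $W_{k+l}\le W_ke^{(1+BA)|l|/K}$. For $K$ large, depending on $B$, the last exponential is at most $e^{r|l|/2}$. Also $W_{k+l}\le W_kW_l$. So the nonlinear part of the equation for $y$ has Lipschitz constant $C/B$ on the ball $\|y\|_*\le1$, with $C$ independent of $B$. Choose $B$ large, then $K$ large, and apply the contraction principle. \eop

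\noindent{\bf Norm inflation.} Let $\alpha={\rm Re}\,\lambda_1>0$ and fix $\epsilon>0$. It suffices to find data of size $O(\epsilon)$ whose solutions become arbitrarily large in arbitrarily short time.

{\it Case 1.} $s<1/m$. We use a small dispersion limit, in the manner of \cite{CCT}. Put $\Lambda=\epsilon^mK^{1-ms}$, which tends to infinity. Let $u$ be $\epsilon K^{-s}$ times the boost by $Ke_1$ of $w(\Lambda t,x)$. Then \eqref{main} becomes
$$w_\tau=\ii\Lambda^{-1}Q(D)w+(\lambda_1-\ii K^{-1}\vec\lambda\cdot\nabla)(|w|^mw).$$
For real $g$, the limiting ODE has the solution $w^0=g(1-m\alpha\tau g^m)^{-\lambda_1/m\alpha}$.

First take a fixed $g\in C_c^\infty$ with $0\le g\le1$ and $g=1$ on a ball. On that ball, $w^0(A)$ is a constant whose modulus tends to infinity as $A\uparrow1/m\alpha$. So we can fix $A<1/m\alpha$ with $\|w^0(A)\|_{M^0_{\infty,q}}$ as large as we like. This remains true when $g$ is replaced by a real $g\in\mathscr S_0$ close to it in $\mathscr S$. Then $w^0$ is holomorphic and rapidly decreasing in a strip, and Lemma \ref{ck} applies. For large $K$ we have $\|u(0)\|_{M^s_{p,q}}\lesssim\epsilon$, while Fatou's lemma gives
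$$\liminf_{K\to\infty}\|u(A/\Lambda)\|_{M^s_{\infty,q}}\ge\epsilon\|w^0(A)\|_{M^0_{\infty,q}}.$$

{\it Case 2.} $s\ge1/m$. By Lemma \ref{bad}, choose $\phi$, $A$ and $g$ with $\|\phi\|_{M^s_{p,q}}\le\epsilon$ and $\|g\|_{M^0_{1,q}}\le1$, such that $ge^{(\kappa+1)\lambda_1\Phi}$ is as large as we like in $M^0_{\infty,q}$. In the time $\tau=Kt$, Lemma \ref{ck} applies with $w^0=\phi$. It gives solutions $u$ and $\tilde u$ on $0\le\tau\le A$, with data $\phi+\epsilon K^{-s}e^{\ii Kx_1}g$ and $\phi$. Both tend uniformly to $\phi$. The function $y=\epsilon^{-1}K^s(u-\tilde u)$ is uniformly bounded, and
$$y_\tau=\ii K^{-1}Q(D)y-\ii K^{-1}\vec\lambda\cdot\nabla\big((\kappa+1)|\phi|^my+\kappa|\phi|^{m-2}\phi^2\bar y+o_{L^\infty}(1)\big).$$

Put $y_\pm=e^{\mp\ii K(x_1+\varepsilon_1\tau)}y$. In the equation for $y_-$, every term is bounded as a distribution except $2\ii\varepsilon_1Ky_-$. So $y_-\to0$ weak-$*$. In the equation for $y_+$, the terms of order $K$ cancel and $\bar y$ becomes $\bar y_-$. Thus $\partial_\tau y_+$ is bounded in $L^\infty_\tau W^{-2,\infty}_x$. It follows that $y_+(\tau)$ converges weak-$*$, for each $\tau$, to the solution of
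$$Y_\tau=2\varepsilon_1\partial_1Y+(\kappa+1)\lambda_1|\phi|^mY,\qquad Y(0)=g.$$
The function $Y(A)$ is a translate of $ge^{(\kappa+1)\lambda_1\Phi}$. By lower semicontinuity, at $t=A/K$,
$$\liminf_{K\to\infty}\|u-\tilde u\|_{M^s_{\infty,q}}\ge\epsilon\,\|ge^{(\kappa+1)\lambda_1\Phi}\|_{M^0_{\infty,q}}.$$
Both data have size $O(\epsilon)$, and at least one of the two solutions is large. This completes the proof of Theorem \ref{th2}. \eop

\end{document}
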